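\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\title{Denominators and quadratic lower bounds for Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
We bound from below the degree of the field generated by an elliptic curve and a
torsion point of order $n$, uniformly in the field of definition of the curve. If the
finite places contribute a fixed positive amount to the height of the $j$-invariant,
we reach the optimal exponent $n^{2-\epsilon}$, with polynomial dependence on the
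height. For arbitrary curves we prove a bound of order $n/\log n$ that does not depend
on the height as long as the height is at most $n^{1-\epsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the degree of a torsion point on a group variety of dimension
one. For $\G_m$ there is an exact answer, since a root of unity of order $n$ has degree
$\varphi(n)$. Now let $\lambda\neq0,1$ be algebraic, let $P$ be a point of order $n$ on
the Legendre curve
\begin{align*}
E_\lambda: Y^2=X(X-1)(X-\lambda),
\end{align*}
and put $d=[\Q(\lambda,P):\Q]$. By counting algebraic points on Pfaffian curves and
surfaces, Schmidt \cite[Corollary 3]{Schmidt} proved the Galois bound
\begin{align}\label{schmidt}
d\geq \delta_1(1+h(\lambda))^{-\delta_2}n^{\delta_3}
\end{align}
with effective positive absolute constants $\delta_1,\delta_2,\delta_3$. Here
$h(\cdot)$ is the absolute logarithmic Weil height. An important feature of
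\eqref{schmidt} is that the degree of $\lambda$ does not occur on the right. As there
are at most $n^2$ points of order $n$, rational $\lambda$ show that $\delta_3\leq 2$.

The largest known value of $\delta_3$ comes from the work of Masser \cite{Masser},
David \cite{David} and Gaudron and R\'emond \cite{GRpetits}. For an elliptic curve $E$
with invariant $j$ over a number field $K$ of degree $d$ it gives
\begin{align}\label{masser}
|E(K)_{tors}|\ll d\,(1+h(j)+\log d),
\end{align}
and so $\delta_2=1$ and $\delta_3=1-\epsilon$ are admissible. Hindry and Silverman
\cite{HS99} removed $h(j)$ from \eqref{masser} when $j$ is an algebraic integer, and
Petsche \cite{Petsche} gave a bound in terms of the Szpiro ratio. The theorems of Merel
\cite{Merel} and Parent \cite{Parent} (see also Yap \cite{Yap}) involve no height, but
the Galois bound they give is logarithmic in $n$.

For a fixed curve without complex multiplication the true exponent is $2$, by Serre's
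open image theorem. The case of non-integral $j$ goes back to \cite{Serre}. Effective
versions such as Lombardo's \cite{Lombardo} lose a power of $[\Q(j):\Q]$. This degree
can be as large as $d$, so they do not improve $\delta_3$. For rational $j$ without
complex multiplication, Bourdon \cite{Bourdon} has recently obtained the exponent
$2-\epsilon$ uniformly in $j$.

We reach this exponent with no restriction on the degree of $j$. What we need instead
is a denominator. Let $a_0\geq1$ be the leading coefficient of the minimal polynomial of
$j$ over $\Z$, and put
\begin{align*}
h=h(j),\qquad h_0=\frac{\log a_0}{[\Q(j):\Q]}.
\end{align*}
Thus $h_0$ is the contribution of the finite places to $h$. We write $\sigma_0(n)$ for
the number of divisors of $n$.

\begin{thm}\label{quadratic}
Let $E$ be an elliptic curve over a number field $K$ of degree $d$. Let
$G\subset E(K)$ be a finite subgroup of order $N\geq2$ and exponent $n$. Then
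\begin{align*}
d\geq \frac{h_0\,N\,n}{130\,\sigma_0(n)\,(h+32\log N)^2}.
\end{align*}
\end{thm}

For a point of order $n$ this says that
\begin{align}\label{two}
d\gg_\epsilon h_0\,(1+h)^{-2}\,n^{2-\epsilon}.
\end{align}
As an example take $\lambda=\alpha/3$, where $\alpha$ is any algebraic unit of height at
most $1$. Then $h_0\geq\log9$ and $h\ll1$. So $d\gg_\epsilon n^{2-\epsilon}$ uniformly
in $\alpha$, where \eqref{masser} gives $d\gg n/\log n$.

The factor $h_0$ cannot be omitted from \eqref{two}. Indeed, for a prime
$n\equiv1\pmod4$ the curve $Y^2=X^3-X$ has a cyclic subgroup of order $n$ defined over
$\Q(i)$. It therefore has a point of order $n$ and degree at most $2(n-1)$. So a bound
of the shape \eqref{schmidt} that holds for all curves has $\delta_3\leq1$, and what is
left to improve is the dependence on the height. Our second theorem does this.

\begin{thm}\label{all}
With the notation of Theorem \ref{quadratic},
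\begin{align*}
d\geq 10^{-6}\min\left\{\frac{N}{\log N},\ \frac{N\,n}{\sigma_0(n)(1+h)}\right\}.
\end{align*}
\end{thm}

In particular a point of order $n$ satisfies $d\gg_\epsilon n/\log n$ in the whole range
$h\leq n^{1-\epsilon}$, whereas \eqref{masser} gives this only for $h\ll\log n$. By the
last example the bound is optimal in that range up to the logarithm. It also follows
that \eqref{schmidt} holds for all $\lambda$ with $\delta_2=1/2$ and
$\delta_3=1-\epsilon$.

Two stronger statements suggest themselves, and we prove neither of them. The first is
\eqref{schmidt} with $\delta_3=2-\epsilon$ for every curve without complex
multiplication. Theorem \ref{quadratic} is empty for integral $j$. The second is
$d\gg_\epsilon n^{1-\epsilon}$ for every curve. Theorem \ref{all} gives this only for
heights up to about $n$.

We work with local heights in place of point counting. The positivity of their Fourier
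coefficients has been used in this way by Hindry and Silverman \cite{HS88} and by Baker
and Petsche \cite{BP}. The smoothing at the infinite places is due to Elkies, see
\cite[Chapter VI]{Lang}. The closest earlier work is David's \cite{David}. He bounds the
number of small points in terms of the contribution of a single place, and he exploits
ramification at the multiplicative places in Lehmer's problem. Part (b) of Proposition
\ref{spread} below is essentially known from \cite{David} and \cite{HS99}.

Our argument applies one inequality twice. A place at which $j$ has a pole determines a
character of $G$, and the places with a given character contribute $O((h+\log N)/N)$ to
the height. So many characters must occur, and one of them has large order. At a place
with that character the pole of $j$ has large order. The same inequality then forces
$d$ to be large.

Section \ref{local} contains the local estimates and the inequality just described. In
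Section \ref{torsion} we prove the two theorems and draw consequences for Galois orbits,
torsion subgroups and isogenies. All implied constants are effective.

\section{Local heights}\label{local}

We fix $E,K,G,N,n$ as in Theorem \ref{quadratic}. For a place $v$ of $K$ let
$|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and put
\begin{align*}
d_v=\frac{[K_v:\Q_v]}{d},\qquad \ell_v=\log\max\{1,|j|_v\}.
\end{align*}
Let $\mathcal B$ be the set of finite places with $\ell_v>0$. Then
\begin{align*}
h=\sum_v d_v\ell_v,\qquad h_0=\sum_{v\in\mathcal B}d_v\ell_v,\qquad
\sum_{v\mid\infty}d_v=1.
\end{align*}

Let $g_v$ be the N\'eron local height at $v$, normalized as in
\cite[Theorem VI.1.1]{Silverman}. It depends neither on the Weierstrass equation nor on
the finite extension of $K_v$ over which it is computed. The canonical height vanishes
on torsion points, so \cite[Theorem VI.2.1]{Silverman} gives $\sum_vd_vg_v(P)=0$ for
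$P\in G\setminus\{0\}$. For a character $\chi:G\rightarrow\C^*$ we set
\begin{align*}
w_\chi(P)=1+\Re\chi(P),\qquad S_v(\chi)=\sum_{P\in G\setminus\{0\}}w_\chi(P)g_v(P).
\end{align*}
Hence
\begin{align}\label{global}
\sum_v d_vS_v(\chi)=0.
\end{align}
We have $0\leq w_\chi\leq2$ and $w_\chi(0)=2$. Write $[A]$ for $1$ or $0$ according as
the statement $A$ is true or false. By orthogonality, every character $\psi$ of $G$
satisfies
\begin{align}\label{orth}
\sum_{P\in G}w_\chi(P)\psi(P)
=N\left([\psi=1]+\tfrac12[\psi=\chi]+\tfrac12[\psi=\chi^{-1}]\right).
\end{align}
This is never negative, and it is at least $N/2$ if $\psi=\chi^{\pm1}$.

We begin with the finite places. Let $v\in\mathcal B$. By Tate's theorem
\cite[Theorem V.5.3]{Silverman} there are $q_v\in K_v^*$ with $|q_v|_v=|j|_v^{-1}$ and an
extension $F_v/K_v$ of degree at most $2$ over which $E$ is isomorphic to the Tate curve
with parameter $q_v$. We fix the resulting isomorphism $E(F_v)\cong F_v^*/q_v^{\Z}$. If
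$P\in G$ corresponds to $u\in F_v^*$, we put
\begin{align*}
\theta_v(P)=\frac{\log|u|_v}{\log|q_v|_v}\in\R/\Z,\qquad
\chi_v(P)=e^{2\pi i\theta_v(P)}.
\end{align*}
Then $\chi_v$ is a character of $G$.

\begin{lemma}\label{finite}
Let $v$ be a finite place and $\chi$ a character of $G$. If $v\notin\mathcal B$ then
$S_v(\chi)\geq0$. If $v\in\mathcal B$ then
\begin{align*}
S_v(\chi)\geq[\chi=\chi_v]\frac{N\ell_v}{4\pi^2}-\frac{\ell_v}6.
\end{align*}
\end{lemma}

\begin{proof}
If $v\notin\mathcal B$ then $E$ has good reduction over a finite extension of $K_v$, and
so $g_v\geq0$ by \cite[Theorem VI.4.1]{Silverman}.

Let $v\in\mathcal B$, and let $B_2$ be the function of period $1$ that equals
$x^2-x+\frac16$ on $[0,1]$. Tate's formula \cite[Theorem VI.4.2]{Silverman} shows for
$P\neq0$ that
\begin{align*}
g_v(P)\geq\frac{\ell_v}2B_2(\theta_v(P))
=\ell_v\sum_{k\neq0}\frac{\chi_v(P)^k}{4\pi^2k^2}.
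\end{align*}
At $P=0$ the right side equals $\ell_v/12$. Since $w_\chi\geq0$ and $w_\chi(0)=2$, we get
\begin{align*}
S_v(\chi)\geq
\sum_{k\neq0}\frac{\ell_v}{4\pi^2k^2}\sum_{P\in G}w_\chi(P)\chi_v(P)^k-\frac{\ell_v}6.
\end{align*}
By \eqref{orth} every inner sum is non-negative. If $\chi=\chi_v$, the inner sums for
$k=1$ and $k=-1$ are both at least $N/2$.
\end{proof}

Now let $v$ be infinite. We fix a corresponding embedding of $K$ and identify $E(\C)$
with $\C/\Lambda$. Here $\Lambda=\Z+\Z\tau$ with $\tau$ in the standard fundamental
domain, so that $y=\Im\tau\geq\sqrt3/2$. The characters of $\C/\Lambda$ are
\begin{align*}
e_\omega(z)=\exp\left(2\pi i\,\Im(\overline{\omega}z)/y\right),\qquad\omega\in\Lambda.
\end{align*}
We let $\chi_v$ be the restriction of $e_1$ to $G$.

By \cite[Lemma 1]{BMZ} we have $\big||j|_v-e^{2\pi y}\big|\leq2079$. Since
$2\pi y\geq\pi\sqrt3>5.44$ and $\log(1+2079e^{-\pi\sqrt3})<2.31$, this gives
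\begin{align}\label{jy}
2\pi y\leq\ell_v+\log2080\leq\ell_v+7.65,\qquad
1+\ell_v\leq2\pi y+3.31\leq1.61\cdot2\pi y.
\end{align}

\begin{lemma}\label{infinite}
Let $v$ be an infinite place and $\chi$ a character of $G$. Then
\begin{align*}
S_v(\chi)\geq[\chi=\chi_v]\frac{N(1+\ell_v)}{400}-\frac{\ell_v+32\log N}6.
\end{align*}
\end{lemma}

\begin{proof}
The explicit formula \cite[Theorem VI.3.4]{Silverman} shows that $g_v$ has mean zero on
$\C/\Lambda$ and that its Laplacian is $2\pi/y-2\pi\delta_0$, where $\delta_0$ is the
Dirac mass at $0$. The Laplacian multiplies $e_\omega$ by $-4\pi^2|\omega|^2/y^2$. So the
Fourier coefficient of $g_v$ at $\omega\neq0$ is $y/(2\pi|\omega|^2)$.

For $t>0$ consider the heat kernel
\begin{align*}
\Theta_t(z)=\sum_{\omega\in\Lambda}e^{-\pi t|\omega|^2/y}e_\omega(z)
=\frac1t\sum_{\omega\in\Lambda}e^{-\pi|z-\omega|^2/(ty)}>0,
\end{align*}
where the second equality is Poisson summation. Its convolution with $g_v$, for the Haar
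probability measure, is
\begin{align}\label{fourier}
f_t(z)=\sum_{\omega\neq0}\frac{y}{2\pi|\omega|^2}e^{-\pi t|\omega|^2/y}e_\omega(z).
\end{align}
We have $\partial f_t/\partial t=(1-\Theta_t)/2\leq1/2$. Moreover $f_t(z)\to g_v(z)$ as
$t\to0$ for $z\neq0$, because $g_v$ is integrable and is continuous at $z$. Thus
$g_v(z)\geq f_t(z)-t/2$ for $z\neq0$. We choose $t=1/N$ and obtain
\begin{align}\label{smooth}
S_v(\chi)\geq\sum_{P\in G}w_\chi(P)f_t(P)-2f_t(0)-1.
\end{align}

To bound $f_t(0)$ write $\omega=m\tau+k$. The terms with $m=0$ contribute at most
$\pi y/6$. For $m\neq0$ we have $e^{-\pi t|\omega|^2/y}\leq e^{-2t|m|}$ and
\begin{align*}
\sum_{k\in\Z}\frac1{|m\tau+k|^2}
=\frac{\pi}{|m|y}\cdot\frac{\sinh(2\pi|m|y)}{\cosh(2\pi my)-\cos(2\pi m\Re\tau)}
\leq\frac{\pi\coth(\pi|m|y)}{|m|y}\leq\frac{1.01\,\pi}{|m|y}.
\end{align*}
As $1-e^{-2/N}\geq1/N$ for $N\geq2$, it follows that
\begin{align*}
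f_t(0)\leq\frac{\pi y}6+1.01\sum_{m\geq1}\frac{e^{-2m/N}}m\leq\frac{\pi y}6+1.01\log N.
\end{align*}
Together with \eqref{jy} and $\log N\geq\log2$ this yields
\begin{align*}
2f_t(0)+1\leq\frac{\ell_v+13.65+12.12\log N}6\leq\frac{\ell_v+32\log N}6.
\end{align*}

Finally we insert \eqref{fourier} into the sum in \eqref{smooth}. By \eqref{orth} every
$\omega$ makes a non-negative contribution. If $\chi=\chi_v$, then $\omega=1$ and
$\omega=-1$ together contribute at least
\begin{align*}
\frac{Ny}{2\pi}e^{-\pi/(Ny)}
\geq\frac{e^{-\pi/\sqrt3}}{1.61\cdot4\pi^2}N(1+\ell_v)\geq\frac{N(1+\ell_v)}{400},
\end{align*}
where we used $Ny\geq\sqrt3$ and \eqref{jy}.
\end{proof}

For the rest of the article we abbreviate
\begin{align*}
L=h+32\log N.
\end{align*}

\begin{prop}\label{spread}
\begin{enumerate}
\item[(a)] For every character $\chi$ of $G$,
\begin{align*}
\sum_{v\in\mathcal B,\ \chi_v=\chi}d_v\ell_v\leq\frac{6.6\,L}N.
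\end{align*}
\item[(b)] We have $d\geq N(1+h-h_0)/(70L)$.
\end{enumerate}
\end{prop}

\begin{proof}
We substitute Lemmas \ref{finite} and \ref{infinite} into \eqref{global}. The negative
terms, weighted by $d_v$, add up to $-L/6$. So every $\chi$ satisfies
\begin{align*}
\frac N{4\pi^2}\sum_{v\in\mathcal B,\ \chi_v=\chi}d_v\ell_v
+\frac N{400}\sum_{v\mid\infty,\ \chi_v=\chi}d_v(1+\ell_v)\leq\frac L6.
\end{align*}
Part (a) follows because $4\pi^2/6<6.6$.

The weighted average of $\ell_v$ over the infinite places is $h-h_0$, so some infinite
place $v$ has $\ell_v\geq h-h_0$. Taking $\chi=\chi_v$ and using $d_v\geq1/d$ we get (b).
\end{proof}

\section{Torsion points}\label{torsion}

We first show that a place whose character has large order cannot contribute too little
to the height. This is where the degree of $K$ enters Theorem \ref{quadratic}.

\begin{lemma}\label{order}
For every $v\in\mathcal B$ the order of $\chi_v$ is at most $19.1\,dL/N$.
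\end{lemma}

\begin{proof}
Let $r=\ord_v(q_v)\geq1$, where $\ord_v$ maps $K_v^*$ onto $\Z$. The ramification index
of $F_v/K_v$ is at most $2$, so $\theta_v$ takes its values in $\frac1{2r}\Z/\Z$. Hence
the order of $\chi_v$ is at most $2r$.

Let $k_v$ be the residue field of $K$ at $v$. Our normalization of $|\cdot|_v$ gives
\begin{align*}
d_v\ell_v=\frac{r\log|k_v|}d\geq\frac{r\log2}d.
\end{align*}
By Proposition \ref{spread}(a) with $\chi=\chi_v$, the left side is at most $6.6L/N$.
The lemma follows since $13.2/\log2<19.1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
We may assume that $h_0>0$, so that $\mathcal B$ is not empty. Let $M$ be the largest
order of a character $\chi_v$ with $v\in\mathcal B$.

The group $G$ and its dual are isomorphic to $\Z/m\Z\times\Z/n\Z$ with $m=N/n$. So for
each divisor $k$ of $n$ there are at most $kN/n$ characters of order $k$. Thus at most
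$\sigma_0(n)MN/n$ characters of $G$ have order at most $M$. We group the places of
$\mathcal B$ by their character and apply Proposition \ref{spread}(a) to each group.
This gives
\begin{align*}
h_0\leq\frac{\sigma_0(n)MN}n\cdot\frac{6.6\,L}N=\frac{6.6\,\sigma_0(n)ML}n.
\end{align*}
By Lemma \ref{order} we have $M\leq19.1\,dL/N$. As $6.6\cdot19.1<130$, we conclude that
$h_0Nn\leq130\,\sigma_0(n)\,dL^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
If $h\leq\log N$ then $L\leq33\log N$, and Proposition \ref{spread}(b) gives
$d\geq N/(2310\log N)$.

Suppose that $h>\log N$, so that $L\leq33h$. If $h_0\leq h/2$, then Proposition
\ref{spread}(b) gives $d\geq N/4620$. If $h_0>h/2$, then Theorem \ref{quadratic} gives
\begin{align*}
d\geq\frac{Nn}{260\cdot33^2\,\sigma_0(n)\,h}.
\end{align*}
Each of these three bounds implies the theorem.
\end{proof}

We now return to the inequality \eqref{schmidt}. In the next statement $h$ and $h_0$
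refer to the invariant
$j=256(\lambda^2-\lambda+1)^3/(\lambda^2(\lambda-1)^2)$ of $E_\lambda$.

\begin{corollary}\label{galois}
Let $\lambda\neq0,1$ be algebraic, let $P\in E_\lambda(\overline{\Q})$ have order
$n\geq2$, and put $d=[\Q(\lambda,P):\Q]$. For every $\epsilon>0$,
\begin{align*}
d\gg_\epsilon h_0\,(1+h(\lambda))^{-2}\,n^{2-\epsilon}
\qquad\text{and}\qquad
d\gg_\epsilon(1+h(\lambda))^{-1/2}\,n^{1-\epsilon}.
\end{align*}
If $n$ is prime and $h_0\geq7(h+32\log n)/n$, then
\begin{align*}
d\geq\frac{n^2}{20\,(h+32\log n)}.
\end{align*}
\end{corollary}

\begin{proof}
Take $K=\Q(\lambda,P)$ and let $G$ be generated by $P$, so that $N=n$. We have
$1+h\ll1+h(\lambda)$ and $\sigma_0(n)(\log n)^2\ll_\epsilon n^\epsilon$. So the first
bound follows from Theorem \ref{quadratic}.

By Theorem \ref{all}, either $d\gg n/\log n$ or
$d^2\geq d\gg n^2/(\sigma_0(n)(1+h))$. Both alternatives give the second bound.

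Under the last hypothesis, Proposition \ref{spread}(a) for the trivial character shows
that $\chi_v\neq1$ for some $v\in\mathcal B$. This character has order $n$, and Lemma
\ref{order} gives $n\leq19.1\,dL/n$.
\end{proof}

Next we sharpen \eqref{masser}.

\begin{corollary}\label{subgroup}
Let $E$ be an elliptic curve over a number field $K$ of degree $d$. Let $N$ be the order
and $n$ the exponent of $E(K)_{tors}$. For every $\epsilon>0$,
\begin{align*}
n\ll_\epsilon d\log(2d)+(d(1+h))^{1/2+\epsilon},\qquad
N\ll_\epsilon d\log(2d)+(d(1+h))^{2/3+\epsilon}.
\end{align*}
If $j$ is not an algebraic integer, then also
\begin{align*}
n\ll_\epsilon\left(d(1+h)^2/h_0\right)^{1/2+\epsilon},\qquad
N\ll_\epsilon\left(d(1+h)^2/h_0\right)^{2/3+\epsilon}.
\end{align*}
\end{corollary}

\begin{proof}
We may assume that $N\geq2$. From $n\leq N\leq n^2$ we get $Nn\geq n^2$ and
$Nn\geq N^{3/2}$, as well as $\sigma_0(n)(\log N)^2\ll_\epsilon n^\epsilon$. Further,
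$N/\log N\ll d$ implies $N\ll d\log(2d)$. The first two bounds now follow from Theorem
\ref{all}, and the other two from Theorem \ref{quadratic}.
\end{proof}

We end with isogenies. If a curve without complex multiplication has a cyclic isogeny of
degree $n$ over a field of degree $d$, then \cite[Th\'eor\`eme 1.4]{GRisogenies} gives
$d\gg\sqrt n/(1+h+\log n)$. In the presence of a denominator the exponent doubles.

\begin{corollary}\label{isogeny}
Let $E$ be an elliptic curve over a number field $K$ of degree $d$ with a cyclic
subgroup of order $n\geq2$ that is stable under
$\operatorname{Gal}(\overline K/K)$. Then
\begin{align*}
d\geq\frac{h_0\,n}{130\,\sigma_0(n)\,(h+32\log n)^2}.
\end{align*}
\end{corollary}

\begin{proof}
A generator of the subgroup is defined over an extension of $K$ of degree at most
$\varphi(n)\leq n$. We apply Theorem \ref{quadratic} over this extension, which changes
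neither $h$ nor $h_0$.
\end{proof}

The exponent of $n$ is again optimal. For a curve over $\Q$ and a prime $n$, every
subgroup of order $n$ is defined over a field of degree at most $n+1$.

\end{document}
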